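\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]

\usepackage[a4paper]{geometry}

\newcommand{\real}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\mathcal{L}}

\begin{document}

\title{Stabilization of higher-energy superposition states in optimal time by alternating polygon transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct a time-independent nearest-neighbor evolution which takes every state of a particle in a ring of $n$ quantum wells to a prescribed circulant eigenstate, up to an error $\varepsilon$, in time $O(n\ln n\,\ln(1/\varepsilon))$. Earlier local schemes need a time of order $n^2$. We also prove that no Markovian scheme of bounded range and strength which keeps the target stationary is faster by more than a constant factor.
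\end{abstract}

\section{Introduction}

A geometric iteration which forgets its starting point and a quantum system which relaxes to a pure state raise the same two questions: what is the limit, and how long does it take to get there? We answer both for a quantum evolution built from a transformation of polygons, and we determine the best possible order of the relaxation time.

The states of interest are the eigenstates of circulant Hamiltonians, in which a particle is spread evenly over a ring of $n$ wells with a prescribed winding of its phase. Unanyan et al \cite{Unanyan} create them adiabatically from a known initial state. In the language of qubits they are W states with site-dependent phases.

Vartziotis et al \cite{VHP} have proposed to reach these states from an \emph{arbitrary} initial state. They write the circulant Hermitian matrix $M$ of the polygon transformation in \cite{VW} as a Hamiltonian in a non-normalized basis, and argue that the convergence of polygons to an eigenpolygon carries over to the quantum system. No proof of convergence and no rate are given. In fact the evolution $\exp(-itM)$ conserves the population of every eigenstate, so the proposal requires an open system. For open systems with couplings of bounded range and strength, the best relaxation time we know of in the literature is of order $n^2$, and the known lower bounds are of order $n$ \cite{Doerstel1,Feldmeier,Doerstel2}.

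Our aim is to close this gap. We show that the optimal time for reaching the fidelity $1-\varepsilon$ is
\[
 \Theta\big(n\ln n\,\ln(1/\varepsilon)\big).
\]
The upper bound (Theorem \ref{thm:upper}) is attained without postselection, auxiliary levels or time-dependent control. The lower bound (Theorem \ref{thm:lower}) allows time-dependent control and holds for every initial state orthogonal to the target. We also show that schemes with the rotational symmetry of $M$ need a time of order $n^2$ (Theorem \ref{thm:symmetric}). To create a circulant eigenstate quickly, one therefore has to give up circulant symmetry in the dynamics.

\section{Dark states and polygons}

Diehl et al \cite{Diehl} and Kraus et al \cite{Kraus} obtain a uniform superposition as the dark state of a local dissipation, which converts the antisymmetric state of two adjacent sites into the symmetric one. Ticozzi et al \cite{Ticozzi} study the local stabilization of W states from a restricted set of initial states. That such states can be made attractive is thus well known, and our contribution concerns the speed.

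D\"orstel et al \cite{Doerstel1,Doerstel2} measure on each bond of a ring of qubits whether the state is antisymmetric, and if so they flip the phase of one site. They find the exact relaxation rate $2(1-\cos(\pi/n))\approx\pi^2/n^2$ in units of the measurement rate. In \cite{Doerstel2} they prove a lower bound of order $n$ on the relaxation time within their class of protocols. On a ring they attain it with measurements of unbounded range, or with gates whose rate grows at least linearly in $n$. They also report that adding coherent exchange to their protocol leaves the rates in the one-singlet sector unchanged. Feldmeier et al \cite{Feldmeier} analyze a digital protocol of the same kind, which for one particle on a ring again has the time scale $n^2$. They find a logarithmic correction when the spatial dimension equals the dynamical exponent, which in their single-particle model happens in two dimensions. The logarithm in our result is of the same nature. These three papers also treat many particles, whereas we consider only one.

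Our construction borrows three ideas. The first is that a diffusive process can be accelerated by giving it momentum. It goes back to Diaconis et al \cite{DHN} for Markov chains and was developed for quantum Markov processes by Li et al \cite{LiLu}. The second is to damp a wave at a rate inversely proportional to the distance from a fixed point, which is the critical damping studied by Ikehata et al \cite{ITY}. The third is to prove decay by adding cross terms to a norm, as in the multiplier method for wave equations and in the theory of hypocoercivity \cite{Villani}. In our problem the damped part of the wave does not disappear. It is put back into the ring by quantum jumps, and these have to be designed and estimated as well.

\section{An open circular quantum system}\label{sec:model}

We describe a particle in $n\ge4$ wells by orthonormal states $|1\rangle,\dots,|n\rangle$, one for each well. With $r:=\exp(2\pi i/n)$, the eigenvectors of every circulant Hamiltonian are the eigenpolygons
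\[
 f_k=\frac1{\sqrt n}\sum_{j=1}^n r^{kj}|j\rangle ,\qquad k \bmod n .
\]
We fix an arbitrary $k$ and choose $f:=f_k$ as the target. All coordinates will refer to the orthonormal basis $e_j:=r^{kj}|j\rangle$, in which $f=n^{-1/2}(1,\dots,1)^{\operatorname t}$. Let $P:=ff^*$ and $Q:=I-P$. If $\psi\in\mathbb C^n$ is viewed as a polygon, then $Q$ moves its centroid to the origin. For a Hermitian matrix $X$ we write $X[\psi]:=\langle\psi,X\psi\rangle$.

The density matrix follows a Lindblad equation \cite{Lindblad} with a Hamiltonian $H$ and finitely many jump operators $L_\nu$. With $\hbar=1$ it reads
\begin{equation}\label{eq:lindblad}
 \dot\rho=\Li(\rho):=A\rho+\rho A^*+\sum_\nu L_\nu\rho L_\nu^*,
 \qquad A:=-iH-\frac12\sum_\nu L_\nu^*L_\nu .
\end{equation}
The matrix $A$ generates the evolution between jumps. We have $\frac{d}{dt}\tr(X\rho)=\tr(\Li^*(X)\rho)$, where
\begin{equation}\label{eq:adjoint}
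 \Li^*(X)[\psi]=2\real\langle X\psi,A\psi\rangle+\sum_\nu X[L_\nu\psi].
\end{equation}

\begin{definition}\label{def:scheme}
Let $R\ge1$ and $n>2R+1$. A \emph{scheme of range $R$ and strength $\Lambda$} is an equation \eqref{eq:lindblad}, whose coefficients may depend piecewise continuously on time, such that at all times
\begin{enumerate}
\item $H_{jl}=0$ if the wells $j$ and $l$ have distance greater than $R$ on the ring, and each $L_\nu$ vanishes outside the rows and columns of some arc of $R+1$ consecutive wells,
\item $|A_{jl}|\le\Lambda$ for $j\ne l$,
\item the target is stationary, $\Li(P)=0$.
\end{enumerate}
Its \emph{error} is $\delta(t):=\tr(Q\rho(t))=1-\langle f,\rho(t)f\rangle$. Its \emph{preparation time} $T(\varepsilon)$ is the first time at which $\delta\le\varepsilon$ for all initial states.
\end{definition}

The third condition is automatic for a time-independent evolution which converges to $P$. A multiple of the identity in a jump operator can be absorbed into $H$ without changing the range. Therefore the definition also covers the one-excitation sector of local qubit evolutions which conserve the number of excitations and fix the W state.

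Stationarity gives $0=Q\Li(P)Q=\sum_\nu (QL_\nu f)(QL_\nu f)^*$, so that $L_\nu f$ is a multiple of $f$. Since $L_\nu f$ vanishes outside an arc, it is zero. Then $\Li(P)=0$ says that $f$ is an eigenvector of $H$, and we shift the energy so that $Hf=0$. We arrive at
\begin{equation}\label{eq:dark}
 L_\nu f=0,\qquad Af=A^*f=0,\qquad
 \Li^*(Q)[\psi]=-\sum_\nu|\langle f,L_\nu\psi\rangle|^2 ,
\end{equation}
where the last identity follows from \eqref{eq:adjoint} and $\Li^*(I)=0$. Thus $\dot\psi=A\psi$ is a flow of polygons which preserves the centroid, and the error is reduced by the jumps alone.

\section{Relation between $M$ and $A$}

The matrix $M$ of \cite{VW,VHP} depends on $w=\lambda+i(1-\lambda)\tan\theta$. In the basis $|j\rangle$ it has the entries $|w|^2+|1-w|^2$ on the diagonal, $\overline w(1-w)$ in the positions $(j,j+1)$, and their conjugates in the positions $(j+1,j)$, with indices modulo $n$. For $0<k<n/2$ choose $\lambda=\frac12$ and $\theta=\pi k/n$. With $g:=1/(4\cos^2\theta)$ the diagonal entries are $2g$, and $\overline w(1-w)=gr^{-k}$. Therefore
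\[
 M-4gI=-g\sum_{j=1}^{n}b_jb_j^*,\qquad\text{where } b_j:=e_{j+1}-e_j .
\]
This is the matrix $A$ of the scheme with $H=0$ and $L_j=\sqrt g\,(e_j+e_{j+1})b_j^*$, which is the one-particle case of \cite{Diehl,Kraus}. So the polygon transformation appears in an orthonormal basis as the generator of the evolution between jumps.

No scheme with this symmetry is fast. Let $S$ be the cyclic shift of the basis $e_j$, which is the rotation of the ring up to a phase.

\begin{theorem}\label{thm:symmetric}
Consider a scheme of range $R$ and strength $\Lambda$. Assume either that $\Li(S\rho S^*)=S\Li(\rho)S^*$ for all $\rho$ at all times, or that the scheme is time-independent with $H=0$. Then
\[
 T(\varepsilon)\ge\frac{n^2}{8\pi^2\Lambda R^3}\,\ln\frac1\varepsilon .
\]
\end{theorem}

\begin{proof}
Let $\rho(0)$ be the equal mixture of $f_{k+1}$ and $f_{k-1}$, and let $U$ solve $\dot U=AU$ with $U(0)=I$. The jump term in \eqref{eq:lindblad} is positive, so variation of constants gives $\rho(t)\ge U\rho(0)U^*$. By \eqref{eq:dark} the matrix $U$ commutes with $Q$. Hence $\delta(t)\ge\frac12\sum_\pm\|U(t)f_{k\pm1}\|^2$.

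In the first case, the identity $\Li(\psi f^*)=(A\psi)f^*$ shows that $A$ commutes with $S$, so that $f_{k\pm1}$ are eigenvectors of $A$ at all times. In the second case $A$ is Hermitian and we apply Jensen's inequality to its spectral decomposition. In both cases
\[
 \|U(t)f_{k\pm1}\|^2\ge\exp\int_0^t2\real\langle f_{k\pm1},Af_{k\pm1}\rangle\,dt' .
\]
Since the rows of $A$ sum to zero,
\[
 \Big|\sum_\pm\langle f_{k\pm1},Af_{k\pm1}\rangle\Big|
 =\frac2n\Big|\sum_{j,l}A_{jl}\Big(\cos\frac{2\pi(j-l)}n-1\Big)\Big|
 \le\frac{8\pi^2\Lambda}{n^2}\sum_{m=1}^Rm^2 .
\]
The convexity of the exponential function now yields $\delta(t)\ge\exp(-8\pi^2\Lambda R^3t/n^2)$.
\end{proof}

\section{Polygon transformations based on alternating triangles}\label{sec:scheme}

We switch off the bond between the wells $n$ and $1$. On the other bonds we alternate the sign of the tunneling, and we let the dissipation decrease with the distance from the cut.

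\begin{definition}\label{def:alternating}
Let $0<q\le1$ and $\alpha:=2/q$. For $j=1,\dots,n-1$ put
\[
 a_j:=\min(j,n-j),\qquad \gamma_j:=\frac{\alpha}{a_j},\qquad h_j:=(-1)^j,
\]
and consider the unit vectors $\beta_j:=b_j/\sqrt2$ and $\chi_j:=(e_j-ih_je_{j+1})/\sqrt2$. The \emph{alternating scheme} is given by the Hamiltonian and the jump operators
\[
 H=\sum_{j=1}^{n-1}h_j\,b_jb_j^*,\qquad
 L_j=\sqrt{2q\gamma_j}\;\chi_jb_j^*,\qquad
 L_j'=\sqrt{2(1-q)\gamma_j}\;\beta_jb_j^* .
\]
\end{definition}

This is a time-independent scheme of range $1$ and strength $\sqrt{1+\alpha^2}$. A jump detects the antisymmetric state $\beta_j$. With probability $q$ it then multiplies the amplitude in the well $j+1$ by $ih_j$, which turns $\beta_j$ into $-\chi_j$.

For $q=1$ there is one jump operator on each bond. For $q=\frac12$ the dissipative part of $\Li$ equals $\sum_j2\gamma_j(\Phi_j(\rho)-\rho)$ with
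\[
 \Phi_j(\rho)=(I-\beta_j\beta_j^*)\rho(I-\beta_j\beta_j^*)+\langle\beta_j,\rho\beta_j\rangle\,\chi_j\chi_j^* .
\]
This describes projective measurements at Poisson times of rate $2\gamma_j$, followed by a conditional phase shift of one well. For qubits and $k=0$, the matrix $b_jb_j^*$ is the exchange interaction $I-\operatorname{SWAP}_{j,j+1}$ in the one-excitation sector. The case $q=\frac12$ therefore uses the same kinds of operations as \cite{Doerstel2}.

We have $A=-\sum_jc_jb_jb_j^*$ with $c_j:=\gamma_j+ih_j$, so the polygon flow is
\begin{equation}\label{eq:flow}
 \dot\psi_j=c_jd_j-c_{j-1}d_{j-1},\qquad d_j:=\psi_{j+1}-\psi_j ,
\end{equation}
where the terms $c_0d_0$ and $c_nd_n$ are zero. The point $\psi_j+c_jd_j$ is the apex of a triangle erected on the $j$-th side. In \cite{VW} the triangles are similar and equally oriented, while here they point alternately to the left and to the right.

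The following picture motivates the definition but is not used in the proofs. Without damping, \eqref{eq:flow} implies the wave equation $\ddot\psi_j=\psi_{j+2}-2\psi_j+\psi_{j-2}$ away from the ends. Deviations from the target therefore travel at a finite speed instead of diffusing. Each jump hits the target with probability $1/n$, so about $n$ jumps are needed. The states $\chi_j$ carry a current towards the well $1$, where jumps are frequent.

\section{Position, current and partial sums}\label{sec:forms}

We now compute the action of $\Li^*$ for the alternating scheme on three Hermitian matrices $X_1,X_2,X_3$. Each of them annihilates $f$ and is defined by its quadratic form on $f^\perp$. If $Xf=0$, then also $\Li^*(X)f=0$ by \eqref{eq:dark}. It therefore suffices to consider polygons $\psi$ with $\sum_{j=1}^n\psi_j=0$. For these, \eqref{eq:adjoint} becomes
\begin{equation}\label{eq:split}
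 \Li^*(X)[\psi]=\dot X+2\sum\gamma_j|d_j|^2\Big(qX[Q\chi_j]+(1-q)X[\beta_j]\Big),
\end{equation}
where $\dot X$ is the derivative of $X[\psi]$ along \eqref{eq:flow}. In this section and the next, sums without limits run over $j=1,\dots,n-1$.

We use the conventions $a_0=a_n=0$, $\psi_0=\psi_1$ and $\psi_{n+1}=\psi_n$, so that $d_0=d_n=0$ and
\begin{equation}\label{eq:reflect}
 \sum_{j=1}^n\big(|\psi_{j-1}|^2+|\psi_{j+1}|^2\big)=2\|\psi\|^2 .
\end{equation}
With $s_j:=\psi_j+\psi_{j+1}$, the current through the $j$-th bond is
\[
 J_j:=h_j\im(d_j\overline s_j)=2h_j\im(\overline\psi_j\psi_{j+1}).
\]
We abbreviate
\[
 N:=\|\psi\|^2,\quad E:=\sum|d_j|^2,\quad G:=\sum\gamma_j|d_j|^2,\quad J:=\sum J_j,\quad \Gamma:=\sum\gamma_j .
\]
Since $\gamma_j\le\alpha$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
 \sum\gamma_j|d_j||z_j|\le2\sqrt{\alpha GN}\qquad\text{whenever }\sum|z_j|^2\le4N .
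\end{equation}
The coordinates of $\chi_j$ sum to $\zeta_j:=(1-ih_j)/\sqrt2$, which has modulus one. So $Q\chi_j$ arises from $\chi_j$ by subtracting $\zeta_j/n$ from every coordinate, while $Q\beta_j=\beta_j$. In particular, \eqref{eq:dark} gives
\begin{equation}\label{eq:Q}
 \Li^*(Q)[\psi]=-\frac{2q}{n}\,G .
\end{equation}

\paragraph{The position.}
Let $x_j:=j-\frac{n+1}2$, let $m_j:=j-\frac n2$ be the midpoint of the $j$-th bond, and put
\[
 X_1[\psi]:=\sum_{j=1}^nx_j|\psi_j|^2 .
\]
We sum by parts and use $x_{j+1}\psi_{j+1}-x_j\psi_j=m_jd_j+\frac12s_j$. This yields
\[
 \dot X_1=-2\real\sum c_jd_j\big(m_j\overline d_j+\tfrac12\overline s_j\big)
 =-2\sum m_j\gamma_j|d_j|^2+J-\sum\gamma_j\real(d_j\overline s_j).
\]
For the jumps we have $X_1[\beta_j]=m_j$ and, because $x_1+\dots+x_n=0$,
\[
 X_1[Q\chi_j]=m_j-\frac2n\real\Big(\overline\zeta_j\,\frac{x_j-ih_jx_{j+1}}{\sqrt2}\Big)=m_j-\frac{2m_j}n\le m_j+1 .
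\]
The terms with $m_j$ cancel in \eqref{eq:split}. Using \eqref{eq:cs} with $z_j=s_j$ we get
\begin{equation}\label{eq:X1}
 \Li^*(X_1)[\psi]\le J+2\sqrt{\alpha GN}+2qG .
\end{equation}

\paragraph{The weighted current.}
Put
\[
 X_2[\psi]:=\sum a_jJ_j ,\qquad u_j:=a_{j-1}\psi_{j-1}+a_j\psi_{j+1}\quad(1\le j\le n).
\]
Using $h_{j+1}=-h_j$ in each of the first two steps, we compute
\begin{align}
 \dot X_2&=-2\sum_{j=1}^nh_j\im(\dot\psi_j\overline u_j)
 =-2\sum h_j\im\big(c_jd_j(\overline u_j+\overline u_{j+1})\big)\notag\\
 &=-2\sum\real\big(d_j(\overline u_j+\overline u_{j+1})\big)
   -2\sum h_j\gamma_j\im\big(d_j(\overline u_j+\overline u_{j+1})\big).\label{eq:twoparts}
\end{align}
The first term of \eqref{eq:twoparts} equals
\begin{align*}
 -2\sum_{j=1}^n&\real\big((\psi_{j+1}-\psi_{j-1})\overline u_j\big)\\
 &=-2\sum_{j=1}^n\Big(a_j|\psi_{j+1}|^2-a_{j-1}|\psi_{j-1}|^2-(a_j-a_{j-1})\real(\psi_{j+1}\overline\psi_{j-1})\Big)\\
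 &=2\sum_{j=1}^n(a_j-a_{j-1})\Big(|\psi_j|^2+\real(\psi_{j+1}\overline\psi_{j-1})\Big).
\end{align*}
This is at most $4N$, by $|a_j-a_{j-1}|\le1$ and \eqref{eq:reflect}. For the second term we write
\begin{align*}
 u_j+u_{j+1}&=a_j(2s_j+d_{j+1}-d_{j-1})+p_j,\\
 p_j&:=(a_{j-1}-a_j)\psi_{j-1}+(a_{j+1}-a_j)\psi_{j+2}.
\end{align*}
Here $\sum|p_j|^2\le4N$, again by \eqref{eq:reflect}. The product $\gamma_ja_j=\alpha$ does not depend on $j$, and a shift of the index shows that
\[
 \sum h_j\im\big(d_j(\overline d_{j+1}-\overline d_{j-1})\big)
 =\sum h_j\im\big(d_j\overline d_{j+1}+d_{j+1}\overline d_j\big)=0 .
\]
The second term of \eqref{eq:twoparts} is therefore
\[
 -4\alpha J-2\sum h_j\gamma_j\im(d_j\overline p_j)\le-4\alpha J+4\sqrt{\alpha GN}.
\]

It remains to evaluate the jumps. The vector $\beta_j$ is real, so $X_2[\beta_j]=0$. The vector $\chi_j$ has the current $-1$ on the $j$-th bond and no current elsewhere. Passing to $Q\chi_j$ changes each $s_l$ by a number of modulus $2/n$ and does not change the differences $d_l$, whose moduli sum to at most $1+\sqrt2$. Since $a_l\le n/2$, we get $X_2[Q\chi_j]\le-a_j+3$. With $q\alpha=2$, the jumps contribute at most $-4E+6qG$ to \eqref{eq:split}. Altogether
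\begin{equation}\label{eq:X2}
 \Li^*(X_2)[\psi]\le4N-4\alpha J-4E+4\sqrt{\alpha GN}+6qG .
\end{equation}

\paragraph{The partial sums.}
Let $\sigma_j:=\psi_1+\dots+\psi_j$. Then $\sigma_0=\sigma_n=0$ and
\[
 \dot\sigma_j=c_jd_j,\qquad \sigma_{j-1}+\sigma_{j+1}=2\sigma_j+d_j,\qquad
 \sum d_j\overline\sigma_j=-N .
\]
The Cauchy--Schwarz inequality, applied from the nearer end of the chain, gives
\begin{equation}\label{eq:sigma}
 |\sigma_j|^2\le a_jN .
\end{equation}
Put
\[
 X_3[\psi]:=\sum\gamma_j|\sigma_j|^2-\sum h_j\im(\overline\sigma_j\sigma_{j+1}).
\]
We compute
\begin{align*}
 \dot X_3&=\sum\Big(2\gamma_j\real(c_jd_j\overline\sigma_j)+h_j\im\big(c_jd_j(2\overline\sigma_j+\overline d_j)\big)\Big)\\
 &=2\sum|c_j|^2\real(d_j\overline\sigma_j)+E\\
 &=E-2N+2\sum\gamma_j^2\real(d_j\overline\sigma_j).
\end{align*}
We have $\sum\gamma_j^3a_j=\alpha^3\sum a_j^{-2}\le\alpha^3\pi^2/3\le4\alpha^3$. By \eqref{eq:sigma} and the Cauchy--Schwarz inequality, the last term is therefore at most $4\alpha\sqrt{\alpha GN}$.

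For the jumps we have $X_3[\beta_j]=\gamma_j/2\le\Gamma$. The partial sums of $Q\chi_j$ are $-\zeta_jl/n$ for $l<j$ and $\zeta_j(1-l/n)$ for $l>j$, and the $j$-th one has modulus at most $1/\sqrt2$. All of them have modulus at most one, and $\im(\overline\sigma_l\sigma_{l+1})$ vanishes unless $l\in\{j-1,j\}$. Hence $X_3[Q\chi_j]\le\Gamma+2$, and we arrive at
\begin{equation}\label{eq:X3}
 \Li^*(X_3)[\psi]\le E-2N+4\alpha\sqrt{\alpha GN}+2(\Gamma+2)G .
\end{equation}

\section{Convergence to the eigenstate}

The three estimates can be combined so that $J$ and $E$ drop out. This gives our main result.

\begin{theorem}\label{thm:upper}
For every $n\ge4$, every $k$ and every initial density matrix, the alternating scheme satisfies
\[
 \delta(t)\le\frac{12}{11}\,\delta(0)\exp(-t/\tau),\qquad\text{where }\tau:=2\alpha^2n\,(\ln n+6\alpha^2).
\]
In particular $T(\varepsilon)\le\tau\ln\frac{12}{11\varepsilon}$, and $\tau=8n(\ln n+24)$ for $q=1$.
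\end{theorem}

\begin{proof}
Let $X:=4\alpha X_1+X_2+4X_3$. From \eqref{eq:X1}, \eqref{eq:X2} and \eqref{eq:X3} we get for $\psi\perp f$
\[
 \Li^*(X)[\psi]\le-4N+(24\alpha+4)\sqrt{\alpha GN}+(38+8\Gamma)G .
\]
Since $\alpha\ge2$, the middle term is at most $26\alpha\sqrt{\alpha GN}\le2N+\frac{169}2\alpha^3G$. Furthermore
\[
 \Gamma\le2\alpha\Big(1+\ln\frac n2\Big)\le2\alpha\ln n+\alpha
 \qquad\text{and}\qquad 38+8\alpha\le7\alpha^3 .
\]
Therefore
\[
 \Li^*(X)[\psi]\le-2N+(16\alpha\ln n+92\alpha^3)G .
\]
By \eqref{eq:Q} we have $G=-\frac{\alpha n}4\Li^*(Q)[\psi]$. The matrix
\[
 Y:=X+n(4\alpha^2\ln n+23\alpha^4)\,Q
\]
thus satisfies $\Li^*(Y)\le-2Q$.

Next we compare $Y$ with $Q$. Clearly $|X_1[\psi]|\le\frac n2N$ and $|X_2[\psi]|\le nN$. In $X_3$ we may replace $\im(\overline\sigma_j\sigma_{j+1})$ by $\im(\overline\sigma_j\psi_{j+1})$. Then \eqref{eq:sigma} and $\sum a_j\le n^2/4$ give $|X_3[\psi]|\le(\alpha+\frac12)nN$. Hence $|X[\psi]|\le(6\alpha+3)nN\le\alpha^4nN$, and
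\[
 n(4\alpha^2\ln n+22\alpha^4)\,Q\le Y\le n(4\alpha^2\ln n+24\alpha^4)\,Q=2\tau Q .
\]
It follows that $\Li^*(Y)\le-Y/\tau$, and so $\tr(Y\rho(t))\le\exp(-t/\tau)\tr(Y\rho(0))$. The ratio of the two constants in the comparison is at most $12/11$, which proves the claim.
\end{proof}

Once the particle is in the state $f_k$, it remains there when the scheme is replaced by any circulant Hamiltonian. The proof uses only that the basis $e_j$ differs from $|j\rangle$ by phases, so it applies to every target whose amplitudes have equal moduli. For $q=\frac12$ the total measurement rate is $2\Gamma\le16\ln n+8$. A fixed fidelity then costs $O(n\ln^2n)$ measurements on average, whereas measuring all $n$ bonds at unit rate for a time of order $n^2$, as in \cite{Doerstel1,Doerstel2}, costs order $n^3$.

\section{A lower bound for all local schemes}

We now return to an arbitrary scheme of range $R$ and strength $\Lambda$, and show that the logarithm cannot be removed. A jump leaves the particle in a short arc, and the flow has to spread the conserved sum $\sum_j\psi_j$ from there over the whole ring. Each doubling of the length contributes about equally to the cost, as in the classical estimate of the energy of a unit flow in the plane \cite{LyonsPeres}. To make this precise, let $1_B$ be the indicator vector of an arc $B$ and put
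\[
 V:=\sum_{\ell=1}^{n-1}\frac1{\ell^2}\sum_{|B|=\ell}(Q1_B)(Q1_B)^* ,
\]
where the inner sum runs over the $n$ arcs of $\ell$ wells.

First we show that the flow changes $V$ slowly. The matrix $V$ is circulant and positive semidefinite, and $Vf=0$. For $m=1,\dots,n-1$ and $x:=\pi m/n$, its eigenvalue on $f_{k+m}$ is
\[
 \sum_{\ell=1}^{n-1}\frac{\sin^2\ell x}{\ell^2\sin^2x}\le\frac{x(\pi-x)}{2\sin^2x}\le\frac{\pi}{2\sin x}.
\]
Here we have used the Fourier series $\sum_{\ell\ge1}\ell^{-2}\sin^2\ell x=x(\pi-x)/2$ and the inequality $x(\pi-x)\le\pi\sin x$, both valid on $[0,\pi]$. The eigenvalue of $S-I$ on the same vector has modulus $2\sin x$, and $\sin x\ge2/n$. Therefore
\begin{equation}\label{eq:V}
 0\le V\le nQ,\qquad \|(S-I)V\psi\|\le\pi\|Q\psi\| .
\end{equation}
Since $A^*f=0$, we have $(A^*z)_j=\sum_{l\ne j}\overline A_{lj}(z_l-z_j)$ for every $z\in\mathbb C^n$. Only wells $l$ within distance $R$ of $j$ contribute. Hence
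\[
 \|A^*z\|\le\Lambda\sum_{0<|m|\le R}\|(S^m-I)z\|\le v\,\|(S-I)z\|,\qquad\text{where } v:=\Lambda R(R+1).
\]
With $z=V\psi$ and $A\psi=AQ\psi$ we get
\begin{equation}\label{eq:Vflow}
 2\real\langle V\psi,A\psi\rangle=2\real\langle A^*V\psi,Q\psi\rangle\ge-2\pi v\,\|Q\psi\|^2 .
\end{equation}

Next we consider the jumps. Let $\phi$ be supported in an arc of $R+1$ wells. For $R<\ell<n$ this arc is contained in $\ell-R$ arcs $B$ of $\ell$ wells, and each of them satisfies $\langle Q1_B,\phi\rangle=(1-\ell/n)\sqrt n\,\langle f,\phi\rangle$. Moreover
\[
 \sum_{\ell=R+1}^{n-1}\frac{\ell-R}{\ell^2}\Big(1-\frac\ell n\Big)^2
 \ge\sum_{\ell=R+1}^{n-1}\Big(\frac1\ell-\frac R{\ell^2}-\frac2n\Big)
 \ge\ln\frac n{R+1}-3=:\kappa .
\]
Dropping all other arcs from $V$ gives $V[\phi]\ge\kappa n|\langle f,\phi\rangle|^2$. We apply this to the vectors $\phi=L_\nu\psi$ and obtain from \eqref{eq:dark}
\begin{equation}\label{eq:Vjump}
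 \sum_\nu V[L_\nu\psi]\ge-\kappa n\,\Li^*(Q)[\psi].
\end{equation}

\begin{theorem}\label{thm:lower}
Let $\kappa=\ln\frac n{R+1}-3$ be positive. Then every scheme of range $R$ and strength $\Lambda$ satisfies, for every initial density matrix and all $t\ge0$,
\[
 \delta(t)\ge\frac{\kappa}{\kappa+1}\,\delta(0)\exp\Big(-\frac{2\pi\Lambda R(R+1)}{\kappa n}\,t\Big).
\]
\end{theorem}

\begin{proof}
The matrix $Z:=V+\kappa nQ$ does not depend on time, and $\kappa nQ\le Z\le(\kappa+1)nQ$ by \eqref{eq:V}. Inserting \eqref{eq:Vflow} and \eqref{eq:Vjump} into \eqref{eq:adjoint} gives, at all times,
\[
 \Li^*(Z)\ge-2\pi v\,Q\ge-\frac{2\pi v}{\kappa n}\,Z .
\]
Hence $\tr(Z\rho(t))\ge\exp(-2\pi vt/(\kappa n))\tr(Z\rho(0))$, and the comparison of $Z$ with $Q$ proves the claim.
\end{proof}

The alternating scheme with $q=1$ has strength $\sqrt5$, and rescaling time gives it any prescribed strength. Let $T_{\mathrm{opt}}(\varepsilon)$ be the infimum of $T(\varepsilon)$ over all schemes of range $R$ and strength $\Lambda$. For $\kappa\ge1$ and $0<\varepsilon\le\frac14$, Theorems \ref{thm:upper} and \ref{thm:lower} give
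\[
 \frac{n\big(\ln\frac n{R+1}-3\big)}{2\pi\Lambda R(R+1)}\,\ln\frac1{2\varepsilon}
 \;\le\;T_{\mathrm{opt}}(\varepsilon)\;\le\;
 \frac{8\sqrt5\,n(\ln n+24)}{\Lambda}\,\ln\frac{12}{11\varepsilon}.
\]
For each fixed range, the optimal time is therefore of order $\Lambda^{-1}n\ln n\,\ln(1/\varepsilon)$, uniformly in $\varepsilon$ and in the chosen eigenstate.

\section{Summary and Outlook}

We have realized the goal of \cite{VHP}, to carry an arbitrary state of a ring of wells into a chosen eigenstate by means of a polygon transformation, in a time of optimal order. Alternating triangles with suitably graded shapes reduce the time from order $n^2$ to order $n\ln n$, and the conservation of the centroid shows that no local scheme has a better order.

The results concern one particle and an idealized Markovian model with one level in each well. The constants in Theorem \ref{thm:upper} have not been optimized, so the proven bound improves on the diffusive one only for large $n$. The lower bound needs the target to be exactly stationary. It does not apply to preparation circuits without this property, which can be much faster when they use measurements and global classical communication \cite{Piroli}. It remains open what the sharp constant in front of $n\ln n$ is, and whether alternating exchange also accelerates the stabilization of Dicke states with many excitations.

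\begin{thebibliography}{99}

\bibitem{Unanyan} R.~G. Unanyan, B.~W. Shore, M.~Fleischhauer, N.~V. Vitanov, Symmetry-protected creation of superposition states and entanglement using circulant Hamiltonians, Phys. Rev. A 75 (2007) 022305.

\bibitem{VHP} D.~Vartziotis, B.~Himpel, M.~Pfeil, Creation of higher-energy superposition quantum states motivated by geometric transformations, arXiv:1712.07963 (2017).

\bibitem{VW} D.~Vartziotis, J.~Wipper, Characteristic parameter sets and limits of circulant Hermitian polygon transformations, Linear Algebra Appl. 433 (2010) 945--955.

\bibitem{Doerstel1} T.~D\"orstel, T.~Iadecola, J.~H. Wilson, M.~Buchhold, Frustration-free control and absorbing-state transport in entangled state preparation, arXiv:2510.24845 (2025).

\bibitem{Feldmeier} J.~Feldmeier, Y.-J. Liu, M.~D. Lukin, S.~Choi, Digital dissipative state preparation for frustration-free gapless quantum systems, arXiv:2603.10119 (2026).

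\bibitem{Doerstel2} T.~D\"orstel, T.~C. Lang, T.~Iadecola, J.~H. Wilson, M.~Buchhold, Frustration-free control for quantum-state preparation: an exact first-passage theory, arXiv:2611.13094 (2026).

\bibitem{Diehl} S.~Diehl, A.~Micheli, A.~Kantian, B.~Kraus, H.~P. B\"uchler, P.~Zoller, Quantum states and phases in driven open quantum systems with cold atoms, Nature Phys. 4 (2008) 878--883.

\bibitem{Kraus} B.~Kraus, H.~P. B\"uchler, S.~Diehl, A.~Kantian, A.~Micheli, P.~Zoller, Preparation of entangled states by quantum Markov processes, Phys. Rev. A 78 (2008) 042307.

\bibitem{Ticozzi} F.~Ticozzi, L.~Viola, Steady-state entanglement by engineered quasi-local Markovian dissipation, arXiv:1304.4270 (2013).

\bibitem{DHN} P.~Diaconis, S.~Holmes, R.~M. Neal, Analysis of a nonreversible Markov chain sampler, Ann. Appl. Probab. 10 (2000) 726--752.

\bibitem{LiLu} B.~Li, J.~Lu, Speeding up quantum Markov processes through lifting, arXiv:2505.12187 (2025).

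\bibitem{ITY} R.~Ikehata, G.~Todorova, B.~Yordanov, Optimal decay rate of the energy for wave equations with critical potential, J. Math. Soc. Japan 65 (2013) 183--236.

\bibitem{Villani} C.~Villani, Hypocoercivity, Mem. Amer. Math. Soc. 202 (2009), no.~950.

\bibitem{Lindblad} G.~Lindblad, On the generators of quantum dynamical semigroups, Commun. Math. Phys. 48 (1976) 119--130.

\bibitem{LyonsPeres} R.~Lyons, Y.~Peres, Probability on Trees and Networks, Cambridge University Press, 2016, Chapter~2.

\bibitem{Piroli} L.~Piroli, G.~Styliaris, J.~I. Cirac, Approximating many-body quantum states with quantum circuits and measurements, Phys. Rev. Lett. 133 (2024) 230401.

\end{thebibliography}

\end{document}
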